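\documentclass[letterpaper,onecolumn,11pt]{IEEEtran}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title{A Direct Construction of Bent-Negabent Functions of Every Possible Algebraic Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Su, Pott and Tang proved that, for even $n\ge 4$, there are bent-negabent functions in $n$ variables of every algebraic degree from $2$ to $\frac n2$, so that $\frac n2$ is the maximum degree. We give a short proof of this theorem from the definitions. For the function $x\cdot\pi(x\oplus y)\oplus g(x\oplus y)$, one character sum shows that it is bent exactly when $\pi(s)$ is a permutation, and negabent exactly when $\pi(s)\oplus s$ is a permutation. The function $g$ is arbitrary and can be used to prescribe the degree. Neither the reduction of negabent functions to bent functions nor the theory of quadratic forms is needed. We also give a short direct proof for the particular functions of Su, Pott and Tang, with all of their parameters.
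\end{abstract}

\section{Introduction}

A Boolean function is {\it bent} if all its Walsh-Hadamard coefficients have the same absolute value. These functions go back to Rothaus \cite{Rothaus76}, who showed that in $n\ge4$ variables their degree cannot exceed $\frac n2$. Riera and Parker \cite{Riera06} studied the same flatness condition for other unitary transforms. One of them is the nega-Hadamard transform, which inserts the factor $i^{\wt(z)}$ into the Walsh-Hadamard sum and leads to {\it negabent} functions. A function with both properties is {\it bent-negabent}.

The following results concern the degrees of such functions.
\begin{enumerate}
\item In \cite{Parker07}, Parker and Pott proved that, for even $n$, a function $F$ is negabent if and only if $F\oplus\sigma_2$ is bent, where $\sigma_2$ is the elementary symmetric quadratic function. They asked for the largest degree of a bent-negabent function.

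\item In \cite{Schmidt08}, Schmidt, Parker and Pott constructed functions of degree up to $\frac n4$. They also showed that orthogonal changes of variables preserve the bent-negabent property.

\item In \cite{Stanica12}, St\u{a}nic\u{a} \textit{et al.} introduced complete mappings into the subject and reached degree $\frac n4+1$ for infinitely many $n$. They asked for a general construction of higher degree.

\item In \cite{Su13}, Su, Pott and Tang settled both questions by obtaining all degrees from $2$ to $\frac n2$. Their proof starts from a Maiorana-McFarland function and an affine equivalence between $\sigma_2$ and $x\cdot y$. It then applies a lemma of \cite{Stanica12}, the criterion of \cite{Parker07} and the invariance result of \cite{Schmidt08}.

\item In \cite{Sarkar14}, Sarkar gave a version of this construction over finite fields. It also passes through an analogue of $\sigma_2$ and the equivalence of quadratic bent functions.

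\item In \cite{Guo22}, Guo, Wang and Gong obtained functions of maximum degree by changing the truth tables of quadratic bent-negabent functions. They treat $4k$ and $4k+2$ variables separately, and compare partial transforms of the quadratic function with its full transforms. This is the work closest to ours: their first construction is a special case of Theorem \ref{Thm.pair} below (see Remark \ref{Rem.Guo}).
\end{enumerate}

The purpose of this paper is a simpler proof of the theorem of Su, Pott and Tang. We arrange the variables in pairs $(x_j,y_j)$. Once the sums $x_j\oplus y_j$ are fixed, the factor $i^{\wt(x,y)}$ is a constant times a character of $x$. The nega-Hadamard transform is then as easy to evaluate as the Walsh-Hadamard transform. The contents are as follows.
\begin{itemize}
\item In Section III, we compute both transforms of $x\cdot\pi(x\oplus y)\oplus g(x\oplus y)$ for arbitrary $\pi$ and $g$.

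\item In Sections IV-A and IV-B, we deduce that the degrees of bent-negabent functions are exactly $2,\dots,\frac n2$. One formula serves for all even $n\ge4$.

\item In Section IV-C, we prove \cite[Theorem 5]{Su13} for the very functions defined there. This argument is independent of the previous one.
\end{itemize}
No result from the literature is assumed in the proofs.

\section{Preliminaries}

Vectors over $\F_2$ are written as rows. We use $\oplus$ for addition over $\F_2$, $u\cdot z$ for the standard inner product, and $\wt(z)$ for the number of nonzero coordinates of $z$. The set of Boolean functions on $\F_2^n$ is $\mathcal{B}_n$. The {\it algebraic degree} $\deg(F)$ of $F\in\mathcal{B}_n$ is the degree of the multilinear polynomial representing $F$. It is unchanged by invertible affine substitutions.

Throughout, $n=2m$ with $m\ge2$, and $i^2=-1$. The {\it Walsh-Hadamard} and {\it nega-Hadamard transforms} of $F\in\mathcal{B}_n$ are
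$$W_F(u)=2^{-m}\sum_{z\in\F_2^n}(-1)^{F(z)\oplus u\cdot z},\qquad
N_F(u)=2^{-m}\sum_{z\in\F_2^n}(-1)^{F(z)\oplus u\cdot z}\,i^{\wt(z)}.$$
We call $F$ {\it bent} if $|W_F(u)|=1$ for every $u$, and {\it negabent} if $|N_F(u)|=1$ for every $u$. An affine function is not bent, since one of its Walsh-Hadamard coefficients is $\pm2^m$.

Two standard identities will be used. The sum $\sum_{x\in\F_2^m}(-1)^{a\cdot x}$ equals $2^m$ if $a=0$ and vanishes otherwise. Also, $\wt(z)+\wt(c)-\wt(z\oplus c)$ is twice the number of common ones of $z$ and $c$, so
\begin{equation}\label{Eqn.wt}
i^{\wt(z\oplus c)}=i^{\wt(z)}\,i^{\wt(c)}\,(-1)^{z\cdot c}.
\end{equation}

Finally, we fix some notation and terminology.
\begin{enumerate}
\item ${\bf 1}$ is the all-one vector, $\overline{z}=z\oplus{\bf 1}$, and $\sigma_1(z)={\bf 1}\cdot z$.
\item $I_k$ and $J_k$ are the $k\times k$ identity and all-one matrices. A matrix $O$ over $\F_2$ is {\it orthogonal} if $O^{-1}=O^T$.
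\item A map $\pi:\F_2^m\to\F_2^m$ is a {\it complete mapping} if $s\mapsto\pi(s)$ and $s\mapsto\pi(s)\oplus s$ are both permutations. For any map $\pi$, $\deg(\pi)$ is the largest degree of its coordinate functions.
\end{enumerate}

\section{Connections between complete mappings and bent-negabent functions}

The computation below is the classical one for Maiorana-McFarland functions \cite{McFarland73,Dillon74}. The point is that, in the right variables, it applies to the nega-Hadamard transform as well.

\vspace{1mm}

\begin{Theorem}\label{Thm.pair}
For any map $\pi:\F_2^m\to\F_2^m$ and any $g\in\mathcal{B}_m$, let
\begin{equation}\label{Eqn.F}
F(x,y)=x\cdot\pi(x\oplus y)\oplus g(x\oplus y),\qquad x,y\in\F_2^m.
\end{equation}
Then $F$ is bent if and only if $\pi(s)$ is a permutation, and negabent if and only if $\pi(s)\oplus s$ is a permutation. In particular, $F$ is bent-negabent if and only if $\pi$ is a complete mapping.
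\end{Theorem}

\vspace{1mm}

{\bf Proof}: Put $y=x\oplus s$. By (\ref{Eqn.wt}),
$$i^{\wt(x,y)}=i^{2\wt(x)}\,i^{\wt(s)}(-1)^{x\cdot s}=i^{\wt(s)}(-1)^{x\cdot\overline{s}}.$$
Hence, for $u,v\in\F_2^m$,
\begin{align*}
N_F(u,v)&=\sum_{s}(-1)^{g(s)\oplus v\cdot s}\,i^{\wt(s)}\;2^{-m}\sum_{x}(-1)^{x\cdot(\pi(s)\oplus\overline{s}\oplus u\oplus v)}\\
&=\sum_{s:\ \pi(s)\oplus s=\overline{u\oplus v}}(-1)^{g(s)\oplus v\cdot s}\,i^{\wt(s)}.
\end{align*}
Without the factor $i^{\wt(x,y)}$, the same computation gives
$$W_F(u,v)=\sum_{s:\ \pi(s)=u\oplus v}(-1)^{g(s)\oplus v\cdot s}.$$
In each formula, if the map under the summation sign is a permutation, then the sum always has exactly one term, of absolute value $1$. If it is not, then it misses a value, and the sum is empty for some $(u,v)$.
\hfill$\Box$

\vspace{1mm}

\begin{Remark}\label{Rem.Guo}
The functions of \cite[Section 4.1]{Guo22} have the form
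$$p'\cdot q'\oplus p''\cdot q''\oplus q'\cdot q''\oplus\chi(p'\oplus p'',\,q'\oplus q''),\qquad p',p'',q',q''\in\F_2^k,$$
with $\chi\in\mathcal{B}_{2k}$. For $x=(p',q')$ and $y=(p'',q'')$, this is (\ref{Eqn.F}) with
$$\pi(s',s'')=(s'',\,s'\oplus s''\oplus{\bf 1}),\qquad g(s',s'')=s'\cdot s''\oplus\chi(s',s'').$$
Thus the idea of adding an arbitrary function of the pair sums is already present in \cite{Guo22}. Theorem \ref{Thm.pair} removes the need for a known quadratic function to start from and for the distinction of cases modulo $4$. It also allows nonlinear $\pi$.
\end{Remark}

\section{Construction of bent-negabent functions with maximum algebraic degree}

\subsection{An explicit mapping $\pi$}

\begin{Lemma}\label{Lem.pi}
For every $m\ge2$, the map $\pi(s)=(s_2,\dots,s_m,\,s_1\oplus s_2)$ is a complete mapping of $\F_2^m$.
\end{Lemma}

\vspace{1mm}

{\bf Proof}: The map is linear, and $\pi(s)=0$ forces $s=0$. If $\pi(s)=s$, then $s_1=\dots=s_m=s_1\oplus s_2=0$.
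\hfill$\Box$

\subsection{Functions of every possible degree}

\begin{Theorem}[\cite{Su13}]\label{Thm.degree}
Let $n\ge4$ be even. A bent-negabent function in $n$ variables of degree $d$ exists if and only if $2\le d\le\frac n2$.
\end{Theorem}

\vspace{1mm}

{\bf Proof}: Let $2\le d\le m$, and take $\pi$ from Lemma \ref{Lem.pi}. By Theorem \ref{Thm.pair},
\begin{equation}\label{Eqn.Fd}
F_d(x,y)=x\cdot\pi(x\oplus y)\oplus\prod_{j=1}^d(x_j\oplus y_j)
\end{equation}
is bent-negabent. Its degree is at most $d$ because $\pi$ is linear, and at least $d$ because $F_d(0,y)=y_1\cdots y_d$.

For the converse, a bent function $F$ is not affine, and $\deg(F)\le m$ is Rothaus's bound \cite{Rothaus76}. We recall its standard proof. Let $K$ be a set of $k>m$ coordinates, and let $t$ be the number of vectors $z$ supported in $K$ with $F(z)=1$. The coefficient of $\prod_{j\in K}z_j$ in $F$ is $t\bmod 2$. Summing the inversion formula $(-1)^{F(z)}=2^{-m}\sum_uW_F(u)(-1)^{u\cdot z}$ over the vectors supported in $K$ gives
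$$2^k-2t=2^{k-m}\sum_{u:\ u|_K=0}W_F(u).$$
The last sum has $2^{n-k}$ terms $\pm1$, so it is even if $k<n$. If $k=n$, the right side is $\pm2^m$. In both cases the right side is divisible by $4$, and so $t$ is even.
\hfill$\Box$

\subsection{The functions of Su, Pott and Tang}

Theorem \ref{Thm.degree} is now proved. The functions used in \cite{Su13} arise from a different linear substitution than (\ref{Eqn.F}), and we show that they too can be handled directly. Let $S$ be the $m\times m$ matrix with ones strictly below the diagonal and zeros elsewhere, and let
$$A=\begin{pmatrix}S\oplus I_m&S\\ S&S\oplus I_m\end{pmatrix}.$$
Since $S\oplus S^T\oplus I_m=J_m$, block multiplication gives
\begin{equation}\label{Eqn.A}
A^2=I_n,\qquad AA^T=J_n\oplus\begin{pmatrix}0&I_m\\ I_m&0\end{pmatrix}.
\end{equation}
Nothing else about $A$ will be used.

\vspace{1mm}

\begin{Theorem}[{\cite[Theorem 5 and Corollary 2]{Su13}}]\label{Thm.SPT}
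Let $f(x,y)=x\cdot\pi(y)\oplus g(y)$, where $\pi$ is a complete mapping of $\F_2^m$ and $g\in\mathcal{B}_m$. For every orthogonal $n\times n$ matrix $O$, all $\alpha,\beta\in\F_2^n$ and $\zeta\in\F_2$, the function
$$F(z)=f(zOA\oplus\alpha)\oplus\beta\cdot z\oplus\zeta$$
is bent-negabent, and $\deg(F)=\deg(f)$. This degree is $m$ if $\deg(g)=m$ or $\deg(\pi)=m-1$.
\end{Theorem}

\vspace{1mm}

{\bf Proof}: We treat both transforms together. For $\epsilon\in\{0,1\}$, put
$$C_\epsilon(c)=\sum_{z\in\F_2^n}(-1)^{F(z)\oplus F(z\oplus c)\oplus\epsilon\,c\cdot z}.$$
Expanding the square and using (\ref{Eqn.wt}), we see that
$$2^{-n}\sum_{c\in\F_2^n}(-1)^{u\cdot c}\,i^{-\epsilon\,\wt(c)}\,C_\epsilon(c)$$
equals $|W_F(u)|^2$ for $\epsilon=0$ and $|N_F(u)|^2$ for $\epsilon=1$. The term $c=0$ contributes $1$. So it suffices to show that $C_\epsilon(c)=0$ for $c\ne0$.

If $\epsilon\,c\cdot c=1$, then replacing $z$ by $z\oplus c$ changes the sign of each term, and $C_\epsilon(c)=0$.

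Suppose that $\epsilon\,c\cdot c=0$. Write $w=(x,y)=zOA\oplus\alpha$ and $\delta=(a,b)=cOA\ne0$. By (\ref{Eqn.A}), $z=(w\oplus\alpha)AO^T$ and $c=\delta AO^T$. Hence
$$c\cdot c=\delta AA^T\delta^T=\sigma_1(\delta),\qquad
c\cdot z=a\cdot y\oplus b\cdot x\oplus\sigma_1(\delta)\sigma_1(w)\oplus\delta AA^T\alpha^T.$$
In particular $\epsilon\,\sigma_1(\delta)=0$. Up to a constant independent of $z$, the exponent in $C_\epsilon(c)$ is therefore
$$x\cdot\big(\pi(y)\oplus\pi(y\oplus b)\oplus\epsilon b\big)\oplus a\cdot\big(\pi(y\oplus b)\oplus\epsilon y\big)\oplus g(y)\oplus g(y\oplus b).$$
Recall that $\pi(y)\oplus\epsilon y$ is a permutation. If $b\ne0$, the coefficient of $x$ is thus nonzero for every $y$, and the sum over $x$ vanishes. If $b=0$, the exponent is $a\cdot(\pi(y)\oplus\epsilon y)$ with $a\ne0$, and the sum over $y$ vanishes. So $F$ is bent-negabent.

Finally, $\deg(f)=\max\{\deg(\pi)+1,\deg(g)\}\ge2$, since no monomials of $f$ cancel and $\pi$ is not constant. A degree at least $2$ is preserved by invertible affine substitutions and by adding affine functions. The assertions on the degree follow.
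\hfill$\Box$

\vspace{1mm}

\begin{Remark}
The autocorrelation test at the start of this proof is known \cite{Riera06,Parker07,Stanica10}. The separation of the shifts $c$ according to $c\cdot c$ appears, in trace notation, in Sarkar's proof of the Parker-Pott criterion \cite[Section 5]{Sarkar14}. Here the test is applied to $F$ itself. Then (\ref{Eqn.A}) replaces the normal form of $\sigma_2$, and the parameters $O$, $\alpha$, $\beta$, $\zeta$ need no separate invariance lemma.
\end{Remark}

\subsection{Examples of maximum degree for $n=8$ and $n=10$}

\begin{Example}
For $m=d=4$, formula (\ref{Eqn.Fd}) gives the bent-negabent function
$$x_1(x_2\oplus y_2)\oplus x_2(x_3\oplus y_3)\oplus x_3(x_4\oplus y_4)\oplus x_4(x_1\oplus y_1\oplus x_2\oplus y_2)\oplus\prod_{j=1}^4(x_j\oplus y_j),$$
which has $8$ variables and degree $4$.
\end{Example}

\vspace{1mm}

\begin{Example}
For $m=d=5$, it gives the bent-negabent function
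$$\bigoplus_{j=1}^4x_j(x_{j+1}\oplus y_{j+1})\oplus x_5(x_1\oplus y_1\oplus x_2\oplus y_2)\oplus\prod_{j=1}^5(x_j\oplus y_j),$$
which has $10$ variables and degree $5$.
\end{Example}

\end{document}
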